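\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
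\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Toric stacks over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillam and Molcho proved that, over a field of characteristic zero, lattice KM fans are equivalent to toric Deligne--Mumford stacks. We extend this equivalence to all KM fans and to every base scheme. On the geometric side we ask only for a separated, finitely presented algebraic stack with normal geometric fibers, on which a stacky torus acts with a free, open, fiberwise dense orbit. Flatness, finiteness of the stabilizers, and tameness are consequences. Over an algebraically closed field we also classify the normal, separated, tame stacks on which an ordinary torus has a dense orbit, allowing non-abelian generic stabilizers, and we determine exactly when tameness is automatic.
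\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The aim of this paper is to say which algebraic stacks come from \emph{KM fans}. These are the stacky fans of Gillam and Molcho \cite{GM}: a fan in a finitely generated abelian group $N$, with a compatible choice of lattice on each cone. The main theorem of that paper \cite[Theorem~3.10.7]{GM} concerns \emph{lattice} KM fans, those with $N$ torsion-free, over a field of characteristic zero. It identifies them with the separated, normal Deligne--Mumford (DM) stacks on which a torus $T$ acts with a dense open orbit isomorphic to $T$. It leaves three questions unanswered.
\begin{enumerate}
\item Which stacks arise when $N$ has torsion? This is raised in the introduction of \cite{GM}.
\item What happens in characteristic $p$? Realizations are then no longer DM, and once that hypothesis is dropped nothing obviously excludes stabilizers such as $\alpha_p$. This is raised, for smooth stacks, in the introduction of \cite{Iwa}.
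\item What happens in families, for instance over $\ZZ$ or over a non-reduced base?
\end{enumerate}

Theorem~\ref{thm:main} answers all three. It says that, \emph{over any scheme $S$, realization is an equivalence from KM fans over $S$ to toric stacks over $S$.} Here a toric stack (Definition~\ref{defn:toricstack}) is a separated, finitely presented algebraic stack with normal geometric fibers, on which a stacky torus $\cT$ acts with a fiberwise dense open orbit identified with $\cT$. We do not assume that the stack is flat, DM, or tame, that its stabilizers are affine, or that $\cT$ is split. A KM fan over $S$ (Definition~\ref{defn:KMfan}) is, \'etale locally, a family of KM fans in which each cone is present over an open subset of $S$. Over a field, and for split $\cT$, it is just a KM fan. The examples in \S\ref{section:examples} mark the limits of the theorem. In particular, over every imperfect field there is a regular stacky curve with a dense free torus orbit and a stabilizer $\alpha_p$.

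In \S\ref{section:ordinary} we work over an algebraically closed field $k$ and ask only for a dense orbit $[T/K]$ of an ordinary torus $T$, where $K$ is any finite group scheme mapping to $T$. The tame equivariant embeddings of $[T/K]$ are again classified by KM fans, in a group built from the center of $K$ (Theorem~\ref{thm:embeddings}). This gives a second answer to the first question, with no mention of stacky tori (Corollary~\ref{cor:intrinsic}). When $\dim T>0$, all embeddings are tame if and only if the order of $K$ is invertible in $k$ (Theorem~\ref{thm:wild}). We do not classify the wild ones.

The proof of Theorem~\ref{thm:main} takes place on the quotient $[\cX/\cT]$, whose geometric fibers are normal and have a dense open point. Its stabilizers are not known in advance to be linearly reductive, so \'etale slices are unavailable. However, the reduced identity component of each stabilizer is a torus, and this torus has a \emph{flat} slice. Zariski's Main Theorem forces a component of the slice to be an open substack. Hence the stabilizer was a torus to begin with, and \'etale slices can be used after all.

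\subsection*{Previous work}
Stacky fans go back to Borisov, Chen, and Smith \cite{BCS}, and lattice KM fans appear as toric stacky data in Tyomkin's paper \cite{Tyo}. Iwanari \cite{Iwa} proved the equivalence for smooth stacks with trivial generic stabilizer in characteristic zero. The idea of letting a Picard stack act is due to Fantechi, Mann, and Nironi \cite{FMN}. They classified the resulting smooth DM stacks over $\mathbb{C}$ and suggested studying the normal ones.

Geraschenko and Satriano \cite{GS} obtained the local structure of normal toric Artin stacks with trivial generic stabilizer, and \cite{GM} relies on their result. They allow non-separated stacks, which we do not. They work in characteristic zero, remarking that their methods extend to separably closed fields, and they \emph{assume} that stabilizers are linearly reductive. The strategy of slicing $[\cX/T]$ is theirs. The slice theorems we use are due to Alper, Hall, and Rydh \cite{AHR} and to Alper, Hall, Halpern-Leistner, and Rydh \cite{AHHR}. The latter paper already applies flat slices to stabilizers whose reduced identity component is a torus, in a study of derived categories. Artin cones and their maps are familiar from logarithmic geometry \cite{AW,CCUW}. Feusi and Molcho \cite{FM} study families of toric orbifolds in characteristic zero, with \'etale local triviality as part of the definition; compare Corollary~\ref{cor:main}(3).

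\subsection*{Conventions and notation}
We work over a scheme $S$ and indicate base change by a subscript. Sheaves, stacks, torsors, and cohomology are fppf unless we say otherwise. We ignore log structures. A stack is \emph{separated} if its diagonal is proper. A stack with finite diagonal is \emph{tame} if its geometric stabilizers are linearly reductive or, equivalently, if pushforward of quasi-coherent sheaves to the coarse space is exact \cite[Theorem~3.2]{AOV}.

An \emph{FGA group} is a finitely generated abelian group. A \emph{toric monoid} $P$ is a finitely generated, integral, saturated, sharp monoid. Then $P^\gp$ is a lattice, and we put $P^\lor:=\Hom(P,\NN)$. The \emph{interior} of $P$ is the non-empty set of elements lying in no proper face.

\section{Stacky Tori and KM Fans}

\subsection{Stacky tori}
For an FGA group $N$, let $\cT_N$ be the Picard stack of the complex $N\Lotimes\GG_m$ \cite[XVIII.1.4]{SGA4}. Thus $\cT_\ZZ=\GG_m$ and $\cT_{\ZZ/n}=B\mu_n$. The same definition applies to a locally constant \'etale sheaf of FGA groups.

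\begin{defn}
A \emph{stacky torus} is a (strictly commutative) Picard stack which is \'etale locally isomorphic to $\cT_N$ for an FGA group $N$. It is \emph{split} if this holds globally, that is, if it is isomorphic to $T\times BG$ with $T$ a split torus and $G$ finite and diagonalizable.
\end{defn}

A stacky torus is a smooth algebraic stack over $S$, even when $G$ is not smooth.

\begin{lem}\label{lem:tori}
The functor $N\mapsto\cT_N$ is an equivalence from locally constant \'etale sheaves of FGA groups to stacky tori. In particular, homomorphisms of stacky tori have no non-trivial automorphisms.
\end{lem}

\begin{proof}
We have $\underline{\Hom}(\GG_m,\GG_m)=\ZZ$ and $\underline{\Ext}^1(\GG_m,\GG_m)=0$ \cite[VIII.3.3.1]{SGA7}. So the cone of $\ZZ\to\underline{\RHom}(\GG_m,\GG_m)$ lies in degrees $\geq2$. For FGA groups $N,N'$, tensor this map with $\RHom(N,N')$, which is represented by a complex of lattices in degrees $[-1,1]$. We find that
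\[ \RHom(N,N')\to\underline{\RHom}(N\Lotimes\GG_m,N'\Lotimes\GG_m) \]
is an isomorphism on cohomology sheaves in degrees $\leq0$. This is full faithfulness. Essential surjectivity follows by descent.
\end{proof}

\subsection{Toric stacks}
We come to the geometric side of the equivalence.

\begin{defn}\label{defn:toricstack}
A \emph{toric stack} over $S$ is an algebraic stack $\cX$ with an action of a stacky torus $\cT$ and a section $e\in\cX(S)$ such that:
\begin{enumerate}
\item $\cX\to S$ is separated and finitely presented, with normal geometric fibers;
\item the map $\cT\to\cX$, $t\mapsto te$, is an open immersion, dense in every fiber.
\end{enumerate}
A \emph{morphism} consists of a homomorphism $\phi:\cT\to\cT'$, a $\phi$-equivariant map $f:\cX\to\cX'$, and an isomorphism $f(e)\cong e'$.
\end{defn}

Actions and equivariant maps include the usual coherent $2$-isomorphisms, so toric stacks form a $2$-category. The base point is implicit in \cite{GM}. Without it, translations would count as morphisms.

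\begin{rem}\label{rem:dictionary}
A $\cT$-stack $\cX$ is a $\cT$-torsor over its quotient $\cA=[\cX/\cT]$, and $\cT$-objects are equivalent in this way to objects over $B\cT$ (see \cite{NSS}). In general $\cA$ is a $2$-stack, but for toric $\cX$ it is an algebraic stack (Lemma~\ref{lem:quotient}). The open orbit gives an open immersion $e:S\to\cA$. Call a map of such quotients \emph{pointed} if it preserves $e$, and call a torsor \emph{pointed} if it is trivialized along $e$. A morphism of toric stacks then amounts to a homomorphism $\phi$, a pointed map $g:\cA\to\cA'$, and an isomorphism of pointed $\cT'$-torsors $\phi_*\cX\cong g^*\cX'$. A torsor under $T\times BG$ is a pair consisting of a $T$-torsor and a gerbe banded by $G$.
\end{rem}

\subsection{Artin cones}\label{section:cones}
For a toric monoid $P$, put
\[ U_P:=\Spec\cO_S[P^\lor],\qquad T_P:=P^\gp\otimes\GG_m,\qquad \cA_P:=[U_P/T_P]. \]
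A face $P'\leq P$ gives an open immersion $\cA_{P'}\to\cA_P$. The points of $\cA_P$ are the pairs $(s,P')$ with $s\in S$ and $P'\leq P$, where $(s,P')$ is the closed point of the fiber of $\cA_{P'}$ over $s$. Every open neighborhood of $(s,P')$ contains $\cA_{P',S'}$ for some open $S'\ni s$. Indeed, one can take for $S'$ its preimage under the fixed section of $U_{P'}$.

For an FGA group $N$ and a homomorphism $\beta:P^\gp\to N$, let
\[ X(P,\beta):=U_P\times^{T_P}\cT_N \]
be the pointed $\cT_N$-torsor on $\cA_P$ induced from $U_P\to\cA_P$. If $P$ is a submonoid of $N$ and $\beta$ is the inclusion, we write $X(P)$.

\begin{lem}\label{lem:cones}
Suppose $S$ is non-empty.
\begin{enumerate}
\item The groupoid of isomorphisms between two pointed $\cT_N$-torsors on $\cA_P$ is empty or contractible.
\item If the pointed torsors $X(P,\beta)$ and $X(P,\beta')$ are isomorphic, then $\beta=\beta'$.
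\item If $N$ is a lattice, every pointed $\cT_N$-torsor on $\cA_P$ has the form $X(P,\beta)$, Zariski locally on $S$.
\item A pointed map $\cA_P\to\cA_Q$ has no non-trivial automorphisms. Zariski locally on $S$, it is induced by a homomorphism $P\to Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde H^i(-)$ be the kernel of $e^*:H^i(\cA_P,-)\to H^i(S,-)$. Since $e$ is a section, this is the cohomology of $\cA_P$ relative to $e$. The $2$-groupoid of pointed $\cT_N$-torsors therefore has $\pi_i=\tilde H^{1-i}(N\Lotimes\GG_m)$. For (1)--(3) we may assume $N$ is cyclic.

Invariant functions on $U_P$ come from $S$, so $\tilde H^0(\GG_m)=0$. A line bundle on $\cA_P$ is an invertible $\cO_S[P^\lor]$-module graded by $M:=\Hom(P^\gp,\ZZ)$. As $P^\lor$ is sharp, the graded Nakayama lemma shows that, locally on $S$, it is free on a homogeneous generator of uniquely determined degree. Hence $\tilde H^1(\GG_m)=H^0(S,M)$. This proves (1)--(3) for $N=\ZZ$. Since $H^0(S,M)$ is torsion-free, the Kummer sequence gives $\tilde H^0(\mu_n)=\tilde H^1(\mu_n)=0$ and an injection $H^0(S,M)/n\to\tilde H^2(\mu_n)$. This proves (1) and (2) for $N=\ZZ/n$.

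A pointed map to $\cA_Q$ is a pointed $T_Q$-torsor with an equivariant map to $U_Q$ respecting base points. By (1) it has no automorphisms. By (3) it is locally given by some $\beta:P^\gp\to Q^\gp$ and an extension of the induced map $T_P\to T_Q$ to $U_P\to U_Q$. Such an extension is unique, and it exists exactly when $\beta(P)\subseteq Q$.
\end{proof}

\subsection{KM fans and their realizations}
We use the description of KM fans by monoids \cite[\S2.3]{GM}. A \emph{KM fan} in an FGA group $N$ is a finite, non-empty set $F$ of toric submonoids of $N$, closed under taking faces, any two of which intersect in a common face. A \emph{morphism} $(N,F)\to(N',F')$ is a homomorphism carrying each member of $F$ into a member of $F'$.

\begin{defn}\label{defn:KMfan}
Let $N$ be a locally constant \'etale sheaf of FGA groups on $S$. The toric submonoids of its stalks form a locally constant sheaf of sets. A \emph{KM fan over $S$} is such an $N$, together with a constructible subsheaf $F$ of this sheaf of sets whose stalks are KM fans. A \emph{morphism} is a homomorphism $N\to N'$ which is a morphism of KM fans on every stalk.
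\end{defn}

These objects satisfy \'etale descent. When $S$ is affine and $N$ is constant, $F$ is simply a choice of a KM fan $F_s$ in $N$ for every $s\in S$, such that the sets
\[ S_P:=\{s\in S:P\in F_s\} \]
are open and quasi-compact, and all but finitely many are empty.

\begin{const}\label{const:realization}
Suppose $N$ is constant. Glue the stacks $\cA_{P,S_P}$ along the open substacks $\cA_{P\cap Q,S_P\cap S_Q}$ to obtain a stack $\cA_F$. The torsors $X(P)_{S_P}$ glue to a pointed $\cT_N$-torsor $X(F)\to\cA_F$. The cocycle conditions hold by Lemma~\ref{lem:cones}(1) and (4). The construction is functorial for isomorphisms and commutes with base change, so it extends to all $N$ by \'etale descent. We call $X(F)$ the \emph{realization} of $F$.
\end{const}

For $P\subseteq N$, choose a lattice $L\subseteq N$ of finite index in which $P^\gp$ is saturated. Then $\cT_N=[\cT_L/\mu]$ for the finite diagonalizable group $\mu=\Tor_1(N/L,\GG_m)$. So $X(P)$ is the quotient by $\mu$ of the affine toric scheme $U_P\times^{T_P}\cT_L$. These are the charts of \cite[\S\S2.5--2.6]{GM}, so our realization extends theirs.

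\begin{prop}\label{prop:fullyfaithful}
The realization $X(F)$ is a toric stack, and $X$ is a fully faithful functor from KM fans over $S$ to toric stacks over $S$.
\end{prop}

\begin{proof}
We may assume $S$ is affine and all sheaves of FGA groups are constant. The only condition in Definition~\ref{defn:toricstack} that needs an argument is separatedness. It can be checked on pairs of charts, so we may assume $F$ is constant. Then $X(F)$ maps to the toric scheme of the underlying fan in $N/N_{\rm tor}$, which is separated. The preimage of each standard affine chart is some $X(P)$, a quotient of an affine scheme by a finite group scheme. Hence $X(F)$ is separated.

Fix $\phi:N\to N'$. By Lemma~\ref{lem:tori} and Remark~\ref{rem:dictionary}, we must consider pairs consisting of a pointed map $g:\cA_F\to\cA_{F'}$ and an isomorphism $\phi_*X(F)\cong g^*X(F')$ of pointed torsors. We claim they form a contractible groupoid if $\phi$ is a morphism of KM fans, and an empty one otherwise.

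Suppose $\phi$ is a morphism. For $P\in F_s$, choose $Q\in F'_s$ containing $\phi(P)$. Near $s$ we get a map $\cA_P\to\cA_Q\subseteq\cA_{F'}$ and an isomorphism of torsors. They do not depend on $Q$, since two choices can be compared with their intersection, and they are compatible with faces. By Lemma~\ref{lem:cones}(1) and (4) they glue to a pair as above.

Conversely, take any such pair and any $P\in F_s$. The point $g(s,P)$ lies in $\cA_Q$ for some $Q\in F'_s$. By \S\ref{section:cones}, $g$ maps $\cA_P$ into $\cA_Q$ over a neighborhood of $s$. By Lemma~\ref{lem:cones}(4), it is given near $s$ by a homomorphism $\gamma:P\to Q$. By Lemma~\ref{lem:cones}(2), $\gamma=\phi|P$. Thus $\phi$ is a morphism, and our pair is locally isomorphic to the one just constructed. These local isomorphisms are unique, so they glue.
\end{proof}

\section{The Classification}

Throughout \S\S\ref{section:quotient}--\ref{section:sumihiro}, $\cX$ is a toric stack with split stacky torus $\cT=\cT_N=T\times BG$, and $\cA:=[\cX/\cT]$. Three general facts about stacks that we use are collected in \S\ref{section:appendix}.

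\subsection{The quotient by the torus}\label{section:quotient}
We first check that $\cA$ is a stack to which slice theorems apply.

\begin{lem}\label{lem:quotient}
The diagonal of $\cX$ is finite. The quotients $[\cX/T]$ and $\cA$ are finitely presented algebraic stacks with affine diagonal. Each geometric fiber of $\cA$ is normal and has a dense open point with trivial stabilizer. For each geometric point $a$ of $\cA$, the group $\Aut(a)^0_\red$ is a torus.
\end{lem}

\begin{proof}
The diagonal of $\cX$ is proper, and it is quasi-finite by Lemma~\ref{lem:finite}, so it is finite. The action map $T\times\cX\to\cX\times\cX$ factors as a base change $T\times\cX\to T\times\cX\times\cX$ of this diagonal, followed by a projection. It is therefore affine, so $[\cX/T]$ has affine diagonal.

Let $x:V\to\cX$ be a smooth atlas. The action of $BG$ gives a homomorphism $G_V\to\Aut(x)$. A homomorphism from a finite type group of multiplicative type to a separated, finitely presented group scheme has kernel of multiplicative type \cite[IX.6.8]{SGA3}. So the kernel here is finite locally free. It is trivial over the dense open subscheme $x^{-1}(\cT)$, hence everywhere. Therefore $\cT\times\cX\to\cX\times\cX$ is representable. It is then affine, being the quotient of the affine map $T\times\cX\to\cX\times\cX$ by a free action of the finite group scheme $G$.

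This map is the base change of the diagonal of $\cA$ along the cover $\cX\times\cX\to\cA\times\cA$. So $\cA$ is a $1$-stack with affine diagonal. The torsor $\cX\to\cA$ is smooth and surjective, which gives algebraicity, finite presentation, and normality of the fibers. The dense open point is $[\cT/\cT]$.

Finally, if a geometric point $x$ of $\cX$ lies over $a$, there is a homomorphism $\Aut(a)\to T$ with finite kernel $\Aut(x)/G$. A smooth connected affine group which maps to a torus with finite kernel is a torus.
\end{proof}

\subsection{Isotropy groups}
The next result is the one that excludes wild stabilizers.

\begin{prop}\label{prop:tame}
The stabilizer of every geometric point of $\cA$ is a torus.
\end{prop}

\begin{proof}
We may assume $S=\Spec k$ with $k$ algebraically closed, and $a\in\cA(k)$. Apply Theorem~\ref{thm:slice} to the torus $D:=\Aut(a)^0_\red$. We get an affine, flat, quasi-finite map $[V/D]\to\cA$ and a fixed point $v$ over $a$. Let $W$ be an irreducible component of $V$ through $v$, with its reduced structure. It is $D$-stable because $D$ is smooth and connected, and it dominates $\cA$ by flatness. By Lemma~\ref{lem:ZMT}, $[W/D]\to\cA$ is an open immersion. Hence $\Aut(a)=D$.
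\end{proof}

\subsection{Sumihiro's theorem}\label{section:sumihiro}
Let $P\subseteq N$ be a toric submonoid. A \emph{chart} is a morphism of toric stacks $X(P)\to\cX$, over the identity of $\cT$, which is an open immersion. Equivalently, it is a pointed open immersion $j:\cA_P\to\cA$ with an isomorphism of pointed torsors $j^*\cX\cong X(P)$.

\begin{prop}\label{prop:sumihiro}
Suppose $S=\Spec R$, where $R$ is henselian local with algebraically closed residue field $k$. For every $a\in\cA(k)$ there is a chart taking the closed point of $\cA_P$ to $a$.
\end{prop}

\begin{proof}
\emph{Step 1: a slice which accounts for the gerbe.} The stack $\cY:=[\cX/T]$ is a gerbe over $\cA$ banded by $G$. Let $y\in\cY(k)$ lie over $a$. Its stabilizer is a central extension
\[ 1\to G\to H\to D\to1, \]
where $D=\Aut(a)$ is a torus by Proposition~\ref{prop:tame}. The commutator $D\times D\to G$ is bimultiplicative, hence trivial. So $H$ is a commutative extension of diagonalizable groups, and is diagonalizable. Using character groups, we regard this sequence as defined over $R$.

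Theorem~\ref{thm:slice} gives an affine \'etale map $h:[V/H]\to\cY$, with $V=\Spec A$, and a fixed point $v$ over $y$. As $h$ is \'etale and representable, the inertia of $[V/H]$ is open in the pullback of the inertia of $\cY$. The latter contains the finite group scheme $G$, and the two inertia groups agree at $v$. After shrinking $V$, the inertia of $[V/H]$ therefore contains $G$. We obtain a homomorphism $G_V\to H_V$. Homomorphisms of diagonalizable groups are locally constant, so after shrinking again it is the given inclusion.

Thus $G$ acts trivially on $V$, and $h$ respects the two copies of $G$ in the inertia. It descends to a map $j:[V/D]\to\cA$. The induced map $[V/H]\to j^*\cY$ is a map of gerbes banded by $G$, hence an isomorphism. By descent, $j$ is affine and \'etale.

\emph{Step 2: the closed fiber.} The scheme $V_k$ is smooth over $\cA_k$, hence normal. After shrinking, it is integral. By Lemma~\ref{lem:ZMT}, $j_k$ is an open immersion, so $V_k$ has a dense free $D$-orbit. It is thus an affine toric variety with torus $D$ and a fixed point. This means that $D=T_P$ and $A\otimes_Rk\cong k[P^\lor]$ as graded rings, for a toric monoid $P$.

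\emph{Step 3: the whole slice.} Write $A=\bigoplus_mA_m$, where $m$ runs over the characters of $D$. Then $A_0$ is a finitely generated $R$-algebra, and each $A_m$ is a finite $A_0$-module. Since $A_0\otimes_Rk=k$ and $R$ is henselian, we may invert an idempotent and assume that $A_0$ is finite over $R$. By Nakayama's lemma, $A_m=0$ for $m\notin P^\lor$, and $A_m$ is a cyclic $R$-module for $m\in P^\lor$.

The preimage $j^{-1}(e(S))$ is an \'etale $R$-scheme with closed fiber $\Spec k$, so it has a section. Since $D$-torsors over $R$ are trivial, the section lifts to a point $\epsilon:A\to R$ of $V$. Its reduction lies in the open orbit of $V_k$, so $\epsilon(A_m)=R$ for all $m\in P^\lor$. A surjection from a cyclic $R$-module onto $R$ is an isomorphism. Hence the maps $A_m\to R\chi^m$, $b\mapsto\epsilon(b)\chi^m$, define an isomorphism of graded rings $A\cong R[P^\lor]$.

We now have a pointed affine \'etale map $j:\cA_P\to\cA$. It is an open immersion on every geometric fiber, by Lemma~\ref{lem:ZMT}. Its diagonal is therefore a surjective open immersion. So $j$ is an \'etale monomorphism, that is, an open immersion.

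\emph{Step 4: the torsor.} The $\cT$-torsor $j^*\cX$ consists of a $T$-torsor and the gerbe $j^*\cY=[U_P/H]$. The first is induced from $U_P\to\cA_P$ by a homomorphism $D\to T$, by Lemma~\ref{lem:cones}(3). The second is induced by the homomorphism $D\to BG$ which classifies the extension $H$. By Lemma~\ref{lem:tori}, $j^*\cX\cong X(P,\beta)$ for some $\beta:P^\gp\to N$. Translating by an $R$-point of $\cT$ makes this isomorphism pointed.

Over the closed point of $\cA_P$, the stabilizer of $X(P,\beta)$ is the kernel of $T_P\to\cT_N$, whose dimension is the rank of $\Ker\beta$. Since $\cX$ has finite stabilizers, $\beta$ is injective. It identifies $P$ with a submonoid of $N$.
\end{proof}

\subsection{The equivalence of categories}
It remains to assemble the charts.

\begin{thm}\label{thm:main}
For every scheme $S$, the realization functor $X$ is an equivalence from the category of KM fans over $S$ to the $2$-category of toric stacks over $S$.
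\end{thm}

\begin{proof}
By Proposition~\ref{prop:fullyfaithful} we need only show that every toric stack $\cX$ is a realization. By that proposition and \'etale descent, we may assume $S$ is affine and $\cT=\cT_N$ with $N$ constant.

First suppose $S=\Spec k$ with $k$ algebraically closed. By Proposition~\ref{prop:sumihiro}, finitely many charts cover $\cA$. Passing to faces, we see that every point $a$ of $\cA$ is the image of the closed point of some chart $\cA_{P_a}$. The image of this chart is the set of generizations of $a$. So, by Proposition~\ref{prop:fullyfaithful}, the submonoid $P_a\subseteq N$ and the chart are determined by $a$. The set $F:=\{P_a\}$ is finite, non-empty, and closed under taking faces.

Suppose $n\in N$ lies in the interiors of both $P_a$ and $P_b$. The map $\NN\to P_a$, $1\mapsto n$, extends $n:\GG_m\to\cT$ to a map $\AA^1\to\cX$ taking $0$ to a point over $a$. The same holds for $b$. Since $\cX$ is separated, the two extensions are isomorphic, so $a=b$. Thus $a\mapsto P_a$ is injective, and distinct members of $F$ have disjoint interiors. For $P,Q\in F$ it follows that $P\cap Q$ is a union of common faces. Being closed under addition, it is a single common face. Hence $F$ is a KM fan. The charts of $P$ and $Q$ meet in the chart of $P\cap Q$, so $\cX\cong X(F)$.

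Now let $S$ be any affine scheme, and let $F_s$ be the KM fan of the geometric fiber over $s$. By Proposition~\ref{prop:fullyfaithful}, it does not depend on the choice of geometric point. Put $S_P:=\{s:P\in F_s\}$. Over any $S$-scheme, two charts with the same monoid have the same image, because this is so on geometric fibers. They are therefore uniquely isomorphic, again by Proposition~\ref{prop:fullyfaithful}.

Let $s\in S_P$. Choose a henselian local $\cO(S)$-algebra $R$ whose residue field is an algebraic closure of $\kappa(s)$, and which is a filtered colimit of flat, finitely presented algebras. (Start with the strict henselization at $s$, and repeatedly adjoin roots of monic lifts of irreducible polynomials over the residue field.) Apply Proposition~\ref{prop:sumihiro} over $R$ at the point corresponding to $P$. The resulting chart has monoid $P$, as one sees on the closed fiber. A chart consists of finitely presented data, so this one is defined over a flat, finitely presented $S'\to S$ whose image contains $s$. That image is open and is contained in $S_P$. Hence $S_P$ is open, and a chart with monoid $P$ exists fppf locally on $S_P$. By uniqueness it descends to a chart $X(P)_{S_P}\to\cX_{S_P}$.

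Checking on fibers, we see that these charts cover $\cX$, and that those of $P$ and $Q$ meet in $X(P\cap Q)_{S_P\cap S_Q}$. As $\cX$ is quasi-compact, it is covered by finitely many $X(P_i)_{S_i}$ with $S_i\subseteq S_{P_i}$ affine open. Then $S_P=\bigcup_{P\leq P_i}S_i$ is quasi-compact, and is empty for all but finitely many $P$. So $F=(F_s)$ is a KM fan over $S$, and the charts glue to an isomorphism $X(F)\cong\cX$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\cX$ be a toric stack over $S$.
\begin{enumerate}
\item The stack $\cX$ is flat over $S$ and tame, with diagonalizable geometric stabilizers.
\item Over any field, toric stacks are equivalent to KM fans with a continuous action of the absolute Galois group. Those with split stacky torus are equivalent to KM fans.
\item If $S$ is connected, $\cX$ is proper over $S$, and $\cT$ is split, then $\cX$ is the base change to $S$ of the realization over $\ZZ$ of a single KM fan.
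\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the description of $X(P)$ after Construction~\ref{const:realization}. Part (2) is the theorem for the spectrum of a field. In (3), each geometric fiber surjects onto the toric variety of the fan underlying $F_s$, so that fan is complete. For $s'$ near $s$ we have $F_s\subseteq F_{s'}$, and completeness forces equality.
\end{proof}

\subsection{Examples}\label{section:examples}
The first example explains Definition~\ref{defn:KMfan}. The other two show that hypotheses in Definition~\ref{defn:toricstack} cannot be weakened.

\begin{example}{\bf (A non-constant fan)}
Let $R$ be a discrete valuation ring, and remove the origin of the closed fiber from $\AA^1_R$. The result is a toric stack over $R$. The monoid $\NN\subseteq\ZZ$ belongs to its fan only at the generic point.
\end{example}

\begin{example}{\bf (Normal, but not geometrically normal)}
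Let $k$ have characteristic $p$, let $c\in k\setminus k^p$, and put $V:=\Spec k[y,t]/(y^p-c)$. Let $\epsilon\in\alpha_p$ act by $y\mapsto y+\epsilon t$, and let $\GG_m$ scale $t$. These define an action of $\alpha_p\rtimes\GG_m$, so $\GG_m$ acts on $\cX:=[V/\alpha_p]$. The stack $\cX$ is separated, and it is regular because its flat cover $V$ is regular. Where $t\neq0$, the scheme $V$ is an $\alpha_p$-torsor over $\Spec k[t^{\pm1}]$, so $\cX$ has a dense open orbit $\GG_m$. But the stabilizer at $t=0$ is $\alpha_p$, so $\cX$ is not a realization. For varieties with a split torus, in contrast, normality suffices over any field.
\end{example}

\begin{example}{\bf (Other Picard stacks)}
In characteristic $p$, consider the Tate--Oort group scheme $\cG=\{x^p=t^{p-1}x\}\subseteq\GG_a\times\AA^1$ over $\AA^1$. It is equivariant for the action of $\GG_m$ scaling $x$ and $t$. The homomorphism $\ZZ/p\to\cG$, $i\mapsto it$, is equivariant, and is an isomorphism where $t\neq0$. So $\GG_m\times B(\ZZ/p)$ acts on the smooth separated stack $B\cG$ with a dense, open, free orbit. The stabilizer over $t=0$ is $\alpha_p$, and $\ZZ/p$ maps to it trivially. Thus even Lemma~\ref{lem:quotient} can fail when $G$ is not of multiplicative type.
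\end{example}

\section{Actions of Ordinary Tori}\label{section:ordinary}

In this section $k$ is an algebraically closed field of characteristic $p\geq0$. Fix a torus $T$, a finite group scheme $K$, and a homomorphism $\rho:K\to T$. Put $\cU:=[T/K]$, so that $[\cU/T]=BK$.

\subsection{Tame embeddings}
We consider the following stacks.

\begin{defn}
An \emph{embedding} of $\cU$ is a normal, separated algebraic stack $\cX$ of finite type over $k$, with an action of $T$ and an equivariant dense open immersion $\cU\to\cX$. Isomorphisms of embeddings are equivariant and compatible with the immersions.
\end{defn}

Embeddings have finite diagonal by Lemma~\ref{lem:finite}. Every normal, separated stack of finite type with finite generic stabilizer and a dense open torus orbit is an embedding of some $\cU$. To see this, replace the torus by a subtorus complementary to the reduced identity component of the subgroup fixing the coarse space of the orbit.

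\begin{lem}\label{lem:automorphisms}
Suppose $K$ is linearly reductive, with center $Z$. Then $\cT:=[T/Z]$ is a stacky torus. It is a full subgroup stack of the group stack $\cE$ of $T$-equivariant automorphisms of $\cU$, and $\cE/\cT$ is finite \'etale.
\end{lem}

\begin{proof}
The group $Z$ is diagonalizable. The complex of character groups of $Z\to T$ is quasi-isomorphic to the sum of its cohomology groups. So $\cT\cong T/\rho(Z)\times B(Z\cap\Ker\rho)$.

The stack $\cE$ is the automorphism stack of $BK$ over $BT$. Locally, such an automorphism is given by an automorphism of $K$ preserving $\rho$, together with a $2$-isomorphism over $BT$, which is a point of $T$. Isomorphisms between such pairs are given by points of $K$. Thus
\[ \cE=[(\underline{\Aut}_\rho(K)\times T)/K]\supseteq[(\Inn(K)\times T)/K]=\cT. \]
It suffices to show that $\Inn(K)$ is open and of finite index in $\underline{\Aut}(K)$. This is clear if $p=0$. If $p>0$, then $K=\Delta\rtimes\Gamma$, with $\Delta$ diagonalizable of $p$-power order and $\Gamma$ constant of order prime to $p$ \cite[\S2]{AOV}. The group $\underline{\Aut}(K)$ maps to the finite constant group $\Aut(\Delta)\times\Aut(\Gamma)$. The points of the kernel in a $k$-algebra $A$ are the cocycles $\Gamma\to\Delta(A)$. They are inner, because $H^1(\Gamma,\Delta(A))=0$.
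\end{proof}

\begin{lem}\label{lem:gerbe}
Let $\cX$ be a tame embedding of $\cU$. Then $\cY:=[\cX/T]$ is covered by open substacks $[U_P/H]$, where $H$ is an extension of $T_P$ by $K$ acting through $T_P$.
\end{lem}

\begin{proof}
As in Lemma~\ref{lem:quotient}, $\cY$ has affine diagonal. The map $I_\cY\to T\times\cY$ from its inertia is finite, being locally a base change of the diagonal of $\cX$. Let $y\in\cY(k)$ have stabilizer $H$. The kernel of $H\to T$ is a stabilizer of $\cX$. So $H$ is linearly reductive, and $D:=H^0_\red$ is a torus.

We claim $D$ is central. The group $H^0$ is commutative: it equals $D$ if $p=0$, and it is diagonalizable by Nagata's theorem \cite[IV.3.3.6]{DG} if $p>0$. Conjugation by $H(k)$ commutes with the map $D\to T$, which has finite kernel, so it is trivial on $D$. The centralizer of $D$ thus contains $H^0$ and $H(k)$, which proves the claim.

Take an affine \'etale slice $h:[V/H]\to\cY$ at $y$ (Theorem~\ref{thm:slice}), with $[V/H]$ integral. The preimage $J\subseteq I_\cY$ of $\rho(K)$ is finite over $\cY$. As in Step~1 of Proposition~\ref{prop:sumihiro}, we may shrink $V$ so that the inertia of $[V/H]$ contains $h^*J$. Over the open point $BK$, the map $h$ is $BK'\to BK$ for a subgroup $K'\subseteq K$, and $J$ is all of $K$. So $K'=K$, and $h$ is an open immersion by Lemma~\ref{lem:ZMT}.

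Choose $w\in V(k)$ over the open point. Its stabilizer is $K\subseteq H$. Let $W$ be the reduced closure of $Dw$. Since $D$ is central, $K$ acts trivially on $Dw$, and hence on $W$. So $W$ is stable under $H':=DK$. The map $[W/H']\to[V/H]$ is finite and has integral source. Over $BK$ it is the isomorphism $[Dw/H']\to BK$. By Lemma~\ref{lem:ZMT} it is an isomorphism. Comparing stabilizers at $y$ gives $H'=H$, and then $W=V$.

Thus $K$ is normal in $H$ and acts trivially on $V$, and $H/K$ is a torus. The scheme $V$ is normal, because the gerbe $[V/H]\to[V/(H/K)]$ and the torsor $V\to[V/(H/K)]$ are smooth and surjective. So $V$ is an affine toric variety with torus $H/K$ and a fixed point.
\end{proof}

\begin{thm}\label{thm:embeddings}
Suppose $K$ is linearly reductive with center $Z$, and write $[T/Z]=\cT_N$. Then
\[ F\mapsto\cX_F:=X(F)\times^{\cT_N}\cU \]
is a bijection from the set of KM fans in $N$ to the set of isomorphism classes of tame embeddings of $\cU$.
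\end{thm}

\begin{proof}
We use the following observation twice. If $\cX'\to\cX$ is finite, flat, and surjective, then $\cX$ is separated if and only if $\cX'$ is. For the less obvious direction, note that $\cX'\times_\cX\cX'$ is finite over $\cX'$, and hence proper over $\cX'\times\cX'$ when $\cX'$ is separated.

The stack $\cX_F$ is a bundle over $\cA_F$ with smooth fiber $\cU$. So it is normal and contains $\cU$ as a dense open substack. Since $\cT_N\to\cU$ is finite, flat, and surjective, so is $X(F)\to\cX_F$. Hence $\cX_F$ is separated. Its stabilizers are extensions of subgroups of tori by $\Ker\rho$, so it is a tame embedding.

Conversely, let $\cX$ be a tame embedding and $\cY=[\cX/T]$. By Lemma~\ref{lem:gerbe}, the schematic closure of $I_{BK}$ in $I_\cY$ is a finite flat subgroup, given by $K$ on each open substack $[U_P/H]$. Rigidifying along it \cite[Theorem~A.1]{AOV} gives a gerbe $\cY\to\cA$, locally of the form $[U_P/H]\to\cA_P$. In particular, $\cA$ is normal and has a dense open point $e$.

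The pullback of this gerbe to $U_P$ is $U_P\times BK$. A $T$-torsor on $U_P\times BK$ is the product of a $T$-torsor on $U_P$ and the torsor given by a constant homomorphism $K\to T$. For the pullback of $\cX\to\cY$ that homomorphism is $\rho$, as one sees over $e$. Hence $\cX\to\cA$ is a locally trivial bundle of $T$-stacks with fiber $\cU$, trivialized over $e$.

Its frames form an $\cE$-torsor on $\cA$. By Lemma~\ref{lem:automorphisms}, the quotient of this torsor by $\cT_N$ is finite \'etale over $\cA$. The given section over $e$ extends uniquely, since $\cA$ is normal. So there is a unique pointed $\cT_N$-torsor $\cX'\to\cA$ with $\cX=\cX'\times^{\cT_N}\cU$ compatibly with the trivializations. The stack $\cX'$ is normal, and it is separated by the observation above. It is therefore toric. By Theorem~\ref{thm:main}, $\cX'=X(F)$ for a unique KM fan $F$ in $N$, and then $\cX\cong\cX_F$.

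Finally, apply this construction to $\cX_F$. The relative inertia of the gerbe $[\cX_F/T]\to\cA_F$ is flat and closed, so it is the schematic closure used above. We thus recover $\cA_F$, then $X(F)$ by uniqueness, and then $F$.
\end{proof}

\begin{cor}\label{cor:intrinsic}
An algebraic stack $\cX$ over $k$ is isomorphic to the realization of a KM fan if and only if it is normal, separated, tame, and of finite type, and admits an action of a torus $T$ such that $[\cX/T]$ has a dense open substack $BK$ with $K$ finite and commutative. In characteristic zero, tameness can be omitted.
\end{cor}

\begin{proof}
For $X(F)$, write $\cT_N=T\times BG$ and take $K=G$. Conversely, tameness makes $K$ linearly reductive, and $K=Z$ gives $\cU=\cT_N$ and $\cX_F=X(F)$. In characteristic zero every stack with finite diagonal is tame.
\end{proof}

\subsection{Wild embeddings}
We finish by deciding when Theorem~\ref{thm:embeddings} accounts for all embeddings.

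\begin{thm}\label{thm:wild}
Suppose $\dim T>0$. Every embedding of $[T/K]$ is tame if and only if the order of $K$ is invertible in $k$.
\end{thm}

\begin{proof}
Suppose $|K|$ is invertible, and let $\cX$ be an embedding with coarse space map $\pi$. Let $\nu:\cX'\to\cX$ be the normalization of $\cX$ in the finite \'etale cover $T\to\cU$. It is pulled back from the normalization of $[\cX/T]$ in $\Spec k\to BK$, so it is finite and equivariant. Thus $\cX'$ is a toric stack with torus $T$, and it is tame by Corollary~\ref{cor:main}. Its coarse space is finite over that of $\cX$, so $\pi_*\nu_*$ is exact. Since $\cX$ is normal, the trace divided by $|K|$ splits $\cO_\cX\to\nu_*\cO_{\cX'}$. So $\pi_*$ is a direct summand of the right exact functor $\pi_*\nu_*\nu^*$, and $\cX$ is tame.

Now suppose $p>0$ divides $|K|$. If $K$ is not linearly reductive, neither is $\Ker\rho$, and $\cU$ itself is not tame. Otherwise $K=\Delta\rtimes\Gamma$ as in Lemma~\ref{lem:automorphisms}, with $\Delta\neq1$. Let $I$ be the augmentation ideal of $\Delta$, and form the deformation to the normal cone
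\[ \cD:=\Spec\bigoplus_{n\in\ZZ}I^nt^{-n}\to\Spec k[t], \]
where $I^n=\cO(\Delta)$ for $n\leq0$. Since $I$ is nilpotent, this is a finite flat group scheme. It is $\GG_m$-equivariant and carries an action of $\Gamma$. Its fiber $\cD_0$ is a non-trivial subgroup of the vector group $\operatorname{Lie}\Delta$. So $\cD\rtimes\Gamma$ descends to a finite flat group scheme $\cK$ over $\Theta:=[\AA^1/\GG_m]$, with a homomorphism $\cK\to K_\Theta$ which is an isomorphism over the open point.

The toric variety $Y:=\AA^1\times\GG_m^{\dim T-1}$ is a $T$-torsor over $\Theta$. Let $\cK$ act on it through $\cK\to K\to T$, and put $\cX:=[Y/\cK]$. This stack is smooth, being a $T$-torsor over $B_\Theta\cK$. It is separated, since $Y\to\cX$ is a finite flat cover. It contains $\cU$ as a dense open orbit. Its stabilizers over $t=0$ contain the unipotent group $\cD_0$, so it is not tame.
\end{proof}

\section{Technical Appendix}\label{section:appendix}

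\subsection{Two lemmas on normal stacks}
Here all stacks are algebraic and of finite type over an algebraically closed field $k$.

\begin{lem}\label{lem:finite}
Let $\cX$ be normal, irreducible, and separated. If a dense open substack has finite stabilizers, then all stabilizers of $\cX$ are finite.
\end{lem}

\begin{proof}
Let $x\in\cX(k)$. Choose a connected affine scheme $U$, a smooth map $U\to\cX$ of relative dimension $d$, and $u\in U(k)$ over $x$. Put $Y:=U\times_\cX U$, regarded over $U$ by the first projection. The map $q:Y\to U\times U$ is proper, and its non-empty fibers are torsors under stabilizers. Let $Y'$ be the connected component of $Y$ containing the identity section. It is irreducible of dimension $\dim U+d$, and $q|Y'$ is generically finite. So $q(Y')$ is closed and irreducible of dimension $\dim U+d$. Its fiber over $u$ is non-empty, hence has dimension at least $d$. But that fiber lies in $q(Y_u)$, which has dimension $d-\dim\Aut(x)$.
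\end{proof}

\begin{lem}\label{lem:ZMT}
Let $g:\cW\to\cZ$ be an affine, quasi-finite, dominant map of integral stacks, with $\cZ$ normal. If $g$ is an isomorphism over a dense open substack, then it is an open immersion. This last hypothesis always holds if $\cZ$ has an open substack isomorphic to $\Spec k$.
\end{lem}

\begin{proof}
After pulling back to a connected smooth chart of $\cZ$, the first statement is Zariski's Main Theorem. For the second, the preimage of $\Spec k$ is an integral finite $k$-scheme, so it is $\Spec k$.
\end{proof}

\subsection{Slices}
The following is a special case of the local structure theorems of \cite{AHR} and \cite{AHHR}.

\begin{thm}\label{thm:slice}
Let $R$ be henselian local with algebraically closed residue field $k$. Let $\cZ$ be a finitely presented algebraic stack over $R$ with affine diagonal, let $z\in\cZ(k)$, and let $H\subseteq\Aut(z)$ be a subgroup scheme with $\Aut(z)/H$ finite. Assume one of the following:
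\begin{enumerate}
\item $R=k$, and $H=\Aut(z)$ is linearly reductive;
\item $H$ is diagonalizable, in which case we regard it as a group over $R$.
\end{enumerate}
Then there are a finitely presented affine $R$-scheme $V$ with an action of $H$, a fixed point $v\in V(k)$, and an affine, flat, quasi-finite map $h:[V/H]\to\cZ$ taking $v$ to $z$ and inducing the given inclusion of stabilizers. If $H=\Aut(z)$, then $h$ can be taken \'etale.
\end{thm}

Since $H$ is linearly reductive, every open neighborhood of $v$ in $[V/H]$ contains one obtained by inverting an invariant function. This is what we mean by \emph{shrinking} $V$.

\begin{proof}
Case (1) is \cite[Theorem~1.1]{AHR}. In case (2), the map $BH\to B\Aut(z)$ is syntomic. By \cite[Theorem~1.4]{AHHR}, it is the restriction to the residual gerbe of a syntomic map $h:\cW\to\cZ$, where $\cW$ is a quotient of an affine scheme by some $\mathrm{GL}_n$. The map $h$ can be taken \'etale if $H=\Aut(z)$. By \cite[Theorem~1.6]{AHHR}, after passing to an \'etale neighborhood of $BH$ we have $\cW=[V/\tilde H]$ with $V$ affine. Here $\tilde H$ is a group scheme over $\Spec\Gamma(\cW,\cO)$ with fiber $H$, and it is an extension of a finite \'etale group of invertible order by a group of multiplicative type. The conjugation action and commutator pairing of this extension are locally constant. So $\tilde H$ is commutative, hence of multiplicative type, near the given fiber. After a further \'etale localization, $\tilde H=H$.

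The relative inertia of $h$ gives a finitely presented closed subgroup $E\subseteq H_V$ which is trivial at $v$. The locus where its fibers are trivial is constructible. It is also stable under generization, because each $E\cap H[n]$ is finite over $V$ and every non-trivial diagonalizable group has non-trivial torsion. So this locus is open, and after shrinking, $h$ is representable. Its base change to an affine scheme is then the quotient of an affine scheme by a free action of $H$, which is affine \cite[VIII.5.1]{SGA3}. Finally, the fiber of $h$ over $z$ is $\Aut(z)/H$, so $h$ is quasi-finite after shrinking once more.
\end{proof}

\end{document}
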